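# Dispersive approach to the $J/\psi$ breakup cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive constraints on $J/\psi$ breakup by pion impact which do not depend on formfactors. A weighted integral of the cross section, summed over all open-charm channels, is bounded by one constant $\Sigma$ of elastic $J/\psi\,\pi$ scattering. At leading order this constant is a coupling of the chiral Lagrangian. We find the optimal bound on the thermal breakup rate at given $\Sigma$. It lies below $0.727\,\Sigma T^4$ for all $D$-meson masses for which breakup is endothermic. A second inequality contains no unknown constant and bounds the rate in a dilute pion gas by two Euclidean screening masses of the $J/\psi$. We discuss the consequences for published cross sections and for the $D$-meson Mott effect.

## I. INTRODUCTION

The suppression of $J/\psi$ production in heavy-ion collisions can signal a quark-gluon plasma [1] only if breakup by ordinary hadrons is under control. Pions are the most abundant collision partners, but the reaction $J/\psi+\pi\to D^*+\bar D$ has a threshold of about 640 MeV. It has been proposed that the Mott effect for $D$ mesons lowers this threshold near the deconfinement transition and strongly enhances the rate [2]. To assess this scenario one needs the breakup cross section and its dependence on the $D$-meson masses.

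Quark exchange models [3] and meson Lagrangians [4,5] have been used for this purpose, with results ranging from about 0.3 mb [4] to about 7 mb [5]. Ivanov, Kalinovsky, Blaschke and Burau [6] assigned different formfactors to the contact and exchange diagrams, which halved the peak cross section, and then varied the final-state masses. Later work has used relativistic quark models and chiral constraints [7], QCD sum rules [8], and unitarized amplitudes or explicit $Z_c(3900)$ exchange [9]. The threshold region has been studied in lattice QCD and in coupled-channel analyses [10]. These calculations treat selected channels and depend on a formfactor, a cutoff or a truncation. None limits the inclusive rate.

Dispersion relations provide such limits. Sum rules for quarkonium cross sections go back to Bhanot and Peskin [11], who worked at leading twist, and dispersion relations have been applied to $J/\psi$-nucleon scattering [12]. Thermal and finite-size mass shifts are known to be integrals of the forward amplitude [13,14]. Non-static screening masses have been connected with real-time rates of photons and soft dileptons [15].

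In the present paper we use these tools to replace the formfactor ansatz by inequalities which include all partial waves and all open-charm final states. The main results are the optimal rate bound (9) and the parameter-free bound (16). To our knowledge both are new.

## II. EFFECTIVE CHIRAL LAGRANGIAN

Let $M$ and $m$ be the masses of the $J/\psi$ and the pion. In the $J/\psi$ rest frame the pion has energy $\nu$ and momentum $k=\sqrt{\nu^2-m^2}$, and $s=M^2+m^2+2M\nu$. We denote by $F(\nu)$ the forward elastic amplitude, averaged over polarizations and divided by $2M$. Then

$$
{\rm Im}\,F(\nu)=k\,\sigma(\nu),\qquad F(m)=4\pi\left(1+\frac mM\right)a , \tag{1}
$$

where $\sigma$ is the total cross section and $a$ the scattering length.

Since the $J/\psi$ is a chiral singlet, its leading spin-independent coupling to pions is [16]

$$
{\cal L}=\frac{F_\pi^2}{8}\,\psi^\dagger\psi\;{\rm tr}\left[c_1\,\partial_\mu U\partial^\mu U^\dagger+c_2\,(v\cdot\partial U)(v\cdot\partial U^\dagger)+c_3\,m^2(U+U^\dagger-2)\right]. \tag{2}
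$$

Here $U=\exp(2i\varphi/F_\pi)$, $F_\pi=132$ MeV, and $\psi$ is a nonrelativistically normalized field of four-velocity $v$. Expanding to second order in the pion field gives

$$
F(\nu)=(c_1-c_3)\,m^2+c_2\,\nu^2+\dots \tag{3}
$$

Loops of charmed mesons are contained in the constants $c_i$.

### A. Sum rule for the $J/\psi$ breakup cross section

We make three assumptions.

1. Isospin is exact, and electromagnetism and $c\bar c$ annihilation are neglected, so that the $J/\psi$ is stable.
2. No state containing $c\bar c$ with $I^G=1^+$ is lighter than $M+m$. This agrees with the known spectrum: $\eta_c\pi$ has the opposite $G$ parity, and $\eta_c\pi\pi$ is heavier.
3. $F$ has the standard forward analyticity in the cut $\nu$ plane and needs at most two subtractions [17].

When the $D$-meson masses are varied, we keep these assumptions. In particular, the open-charm threshold stays above $M+m$.

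The $J/\psi$ is an isoscalar, so crossing makes $F$ even in $\nu$. Its only singularities are the cuts $|\nu|\ge m$, and therefore

$$
F(\nu)=F(m)+\frac2\pi(\nu^2-m^2)\int_m^\infty\frac{\nu'^2\,d\mu(\nu')}{\nu'^2-\nu^2},\qquad d\mu(\nu)=\frac{\sigma(\nu)\,d\nu}{\nu k}\ge0 . \tag{4}
$$

Setting $\nu=0$ gives a sum rule of the familiar type,

$$
\Sigma\equiv\int_m^\infty d\mu=\frac{\pi}{2m^2}\left[F(m)-F(0)\right]. \tag{5}
$$

This relation uses neither the chiral nor the multipole expansion. At leading chiral order, Eq. (3) gives $\Sigma=\pi c_2/2$.

Let $\sigma_{\rm br}$ be the cross section summed over all open-charm states, with threshold $\nu_0$. Since $\sigma_{\rm br}\le\sigma$,

$$
\int_{\nu_0}^\infty\frac{\sigma_{\rm br}(\nu)\,d\nu}{\nu k}\le\Sigma . \tag{6}
$$

Every formfactor ansatz has to satisfy Eq. (6). Because $k<\nu$, the mean of $\sigma_{\rm br}$ over an interval $[\nu_1,\nu_2]$, taken with this weight, obeys

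$$
\bar\sigma_{\rm br}\le\Sigma\,\frac{\nu_1\nu_2}{\nu_2-\nu_1}. \tag{7}
$$

## III. BOUNDS WITHOUT FORMFACTORS

### A. Global bound

To first order in the occupation number $n(\nu)=(e^{\nu/T}-1)^{-1}$, a $J/\psi$ at rest in a pion gas breaks up at the rate

$$
\Gamma_{\rm br}=\frac{3}{2\pi^2}\int_{\nu_0}^\infty d\nu\,k^2n\,\sigma_{\rm br}
=\int W(\nu)\,\frac{\sigma_{\rm br}\,d\nu}{\nu k},\qquad
W=\frac{3}{2\pi^2}\,\nu k^3n(\nu)\,\theta(\nu-\nu_0). \tag{8}
$$

We combine this with Eq. (6) and use $\nu k^3\le\nu^4$. The maximum of $x^4/(e^x-1)$ is $4.780$, attained at $x=3.92$. Hence

$$
\boxed{\;\Gamma_{\rm br}\le\Sigma\,\max_{\nu\ge\nu_0}W(\nu)<0.727\;\Sigma\,T^4 .\;} \tag{9}
$$

The coefficient in the last expression is independent of the threshold and of the pion mass. The first inequality also holds for a moving $J/\psi$ or a nonthermal gas, if $n$ is replaced by the angle-averaged pion spectrum in the $J/\psi$ rest frame.

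The bound cannot be improved on the basis of Eq. (4) and the value of $\Sigma$. Equality is approached when $\sigma\simeq\sigma_{\rm br}$ is concentrated at the maximum of $W$, and the numerical constant is approached when in addition $m\to0$ and $\nu_0<3.92\,T$. A narrow resonance decaying mainly into open charm has this shape and respects partial-wave unitarity.

Further elastic information does improve it. For $|\nu|<m$, Eq. (4) gives

$$
\frac\pi2\,\frac{F(\nu)-F(m)}{\nu^2-m^2}=\sum_{r\ge0}\Sigma_r\,\nu^{2r},\qquad \Sigma_r=\int\nu^{-2r}d\mu,\qquad \Sigma_0=\Sigma . \tag{10}
$$

Let $\Gamma_>=\int W\,d\mu\ge\Gamma_{\rm br}$ be the rate of all collisions above the breakup threshold. Let $P_\pm=\sum_r p_r^\pm\nu^{-2r}$ be polynomials in $\nu^{-2}$ with $P_-\le W\le P_+$ for $\nu\ge m$. Integration against $d\mu$ gives

$$
\sum_r p_r^-\Sigma_r\le\Gamma_>\le\sum_r p_r^+\Sigma_r . \tag{11}
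$$

As in the classical moment problem, both sides can be made to converge to $\Gamma_>$. Indeed, as a function of $\nu^{-2}\in[0,m^{-2}]$, $W$ is bounded and continuous apart from one jump, and $\mu$ is finite and has no atoms. Thus $W$ lies between two continuous functions whose integrals are arbitrarily close. The Weierstrass theorem then supplies $P_\pm$.

As an example, take $m=0$, $T=150$ MeV, and a total cross section which is constant above the $D\bar D^*$ threshold and zero below. Equation (9) exceeds the true rate by a factor 4.2. The next bound, $\Sigma_1\max(\nu^2W)$, exceeds it by a factor 1.4.

### B. Bound by screening masses

The constant $\Sigma$ can be eliminated in favour of a Euclidean observable. To the same order in $n$ as Eq. (8), the polarization-averaged pole of the $J/\psi$ propagator lies at [13,14]

$$
\frac{p^2-M^2}{2M}=-3\int\frac{d^3q}{(2\pi)^3\,2\epsilon}\;n(\epsilon)\,F\!\left(\frac{p\cdot q}{M}\right),\qquad \epsilon=\sqrt{m^2+{\bf q}^2}. \tag{12}
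$$

For $p=(M,{\bf 0})$ the imaginary part gives the total collision rate $\Gamma_{\rm tot}=(3/2\pi^2)\int d\nu\,k^2n\,\sigma$.

A spatial correlator with Matsubara frequency $\omega=2\pi jT$ and zero transverse momentum decays as $e^{-{\cal E}_j|z|}$. The screening mass ${\cal E}_j$ corresponds to the pole at $p=(i\omega,0,0,i{\cal E}_j)$, and ${\cal E}_j^2$ will denote its polarization average. On the right-hand side of Eq. (12) we may put $\omega=M\sinh\eta$ and ${\cal E}_j=M\cosh\eta$. The argument of $F$ is then $iy$, with $y=\epsilon\sinh\eta-q_z\cosh\eta$, and stays away from the cuts. For $j=0$ this is Lüscher's formula for one compact direction.

Define $\epsilon'=\epsilon\cosh\eta-q_z\sinh\eta$. Then $\epsilon=\epsilon'\cosh\eta-y\sinh\eta$, and after the azimuthal integration $d^3q/2\epsilon=\pi\,dy\,d\epsilon'$ with $\epsilon'\ge\sqrt{m^2+y^2}$. We integrate over $\epsilon'$ and substitute $y=m\sinh(\theta+\eta)$:

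$$
\frac{{\cal E}_j^2-\omega^2-M^2}{2M}=-\frac{3m}{8\pi^2}\int_{-\infty}^\infty d\theta\;\ell(m\cosh\theta)\,\frac{\cosh(\theta+\eta)}{\cosh\eta}\,F\big(im\sinh(\theta+\eta)\big), \tag{13}
$$

where $\ell(\epsilon)=\int_\epsilon^\infty n(\epsilon')\,d\epsilon'=-T\ln(1-e^{-\epsilon/T})$.

On the imaginary axis Eq. (4) reads

$$
F(iy)=F(m)-\frac2\pi\int d\mu(\nu)\,\nu^2\left[1-\frac{k^2}{\nu^2+y^2}\right].
$$

The integrand is non-negative, so the order of integrations may be exchanged. Since $\ell(m\cosh\theta)$ is even in $\theta$, any term independent of $y$ contributes to Eq. (13) an amount independent of $\eta$. Such terms, including $F(m)$, cancel when we subtract the equation for $j=0$.

In the remaining term we set $\nu=m\cosh\xi$ and use

$$
\frac{\nu m\cosh\theta}{\nu^2+m^2\sinh^2\theta}=\frac12\left[{\rm sech}(\theta-\xi)+{\rm sech}(\theta+\xi)\right],
$$

$$
\frac{{\rm sech}(u+\eta)+{\rm sech}(u-\eta)}{2\cosh\eta}=\frac{\cosh u}{\cosh^2u+\sinh^2\eta}.
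$$

We apply the first identity at $\theta+\eta$, reflect $\theta\to-\theta$ in its second term, and put $u=\theta-\xi$. The result is

$$
\frac{{\cal E}_j^2-{\cal E}_0^2-\omega^2}{2M}=\frac{3}{4\pi^3}\int_m^\infty d\nu\;k\,\sigma(\nu)\,I(\nu), \tag{14}
$$

$$
I(\nu)=\int_{-\infty}^\infty du\;\frac{\sinh^2\eta\;\,\ell\big(m\cosh(\xi+u)\big)}{\cosh u\,(\cosh^2u+\sinh^2\eta)} . \tag{15}
$$

The kernel is positive, so no channel can cancel another. In the Appendix we show that $2\pi k\,n(\nu)\le12\coth^2\!\eta\;I(\nu)$ for all $\nu\ge m$, provided $T\ge2m/3$. Comparing $\Gamma_{\rm tot}$ with Eq. (14), we obtain for every $j\ne0$

$$
\boxed{\;\Gamma_{\rm br}\le\Gamma_{\rm tot}\le\frac6M\left(1+\frac{M^2}{\omega^2}\right)\left({\cal E}_j^2-{\cal E}_0^2-\omega^2\right).\;} \tag{16}
$$

No coupling, formfactor or $D$-meson mass appears here. A Lorentz-invariant shift of the $J/\psi$ mass, such as the one induced by lighter $D$ mesons, cancels in the last bracket.

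## IV. RESULTS AND DISCUSSION

We use $M=3.097$, $m=0.138$, $m_D=1.867$ and $m_{D^*}=2.009$ GeV. Between the $D\bar D^*$ threshold and $\sqrt s=5$ GeV, Eq. (7) gives $\bar\sigma_{\rm br}\le0.53\ {\rm mb}\times\Sigma/{\rm GeV}^{-3}$.

The rate bounds are listed in Table I. For the vacuum thresholds and $T\le165$ MeV,

$$
\frac{d\ln W}{d\nu}=\frac1\nu+\frac{3\nu}{k^2}-\frac{1+n}{T}<0 ,
$$

so the maximum of $W$ lies at threshold. The $Z_c(3900)$, which sits at the $D\bar D^*$ threshold and decays mainly into that channel [18], thus resembles the extremal configuration.

**TABLE I.** Upper bound on the breakup rate in MeV for $\Sigma=1\ {\rm GeV}^{-3}$. Each row covers all channels at or above the stated threshold.

| Threshold | $\nu_0$ [GeV] | $T=120$ MeV | $T=150$ MeV | $T=165$ MeV |
|---|---|---|---|---|
| $D^*\bar D^*$ | 1.055 | 0.028 | 0.163 | 0.308 |
| $D\bar D^*$ | 0.874 | 0.059 | 0.253 | 0.430 |
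| $D\bar D$ | 0.699 | 0.102 | 0.327 | 0.502 |
| any | $>m$ | 0.151 | 0.368 | 0.539 |

Published thermal averages usually include the motion of the $J/\psi$. For Boltzmann statistics one replaces $n$ by $MK_1(\sqrt s/T)/[\sqrt s\,K_2(M/T)]$ and divides the rate by the pion density $3m^2TK_2(m/T)/2\pi^2$ [19]. At $T=150$ MeV this gives

$$
\langle\sigma_{\rm br}v\rangle<0.16\ {\rm mb}\times\Sigma/{\rm GeV}^{-3}. \tag{17}
$$

The meson exchange result of about 1 mb [5] therefore requires $\Sigma>6\ {\rm GeV}^{-3}$. The QCD sum rule result of 0.2 to 0.4 mb [8] requires at least 1.2 to 2.5 ${\rm GeV}^{-3}$.

The constant $\Sigma$ has not been measured. For an estimate we use the leading term of the multipole expansion, $H=-\frac12\alpha\,{\bf E}^a\cdot{\bf E}^a$, where $\alpha$ is the chromoelectric polarizability and the field includes the coupling $g$. The pion matrix element of ${\bf E}^a\cdot{\bf E}^a$ is $2g^2A_g\nu^2$ plus a constant, with $A_g$ the gluon momentum fraction [20]. Hence $c_2=\alpha g^2A_g$. The combination $\kappa=3g^2A_g/8\pi^2\simeq0.19$ is known from $\psi(2S)\to J/\psi\,\pi\pi$ [21], so that

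$$
\Sigma\simeq\frac{4\pi^3}{3}\,\kappa\,\alpha\simeq7.9\,\alpha . \tag{18}
$$

Current determinations of $\alpha$ disagree.

- The range $\alpha=0.21$ to $0.47\ {\rm GeV}^{-3}$ [22] gives $\Sigma\lesssim3.7\ {\rm GeV}^{-3}$. At $T=150$ MeV the lifetime against pion breakup then exceeds 160 fm/$c$, and $\langle\sigma_{\rm br}v\rangle<0.6$ mb. This would exclude the result of Ref. [5].
- The upper end of $\alpha=2.3\pm0.7\ {\rm GeV}^{-3}$ [23] gives $\Sigma\simeq24\ {\rm GeV}^{-3}$. The lifetime still exceeds 25 fm/$c$.

Unlike Eqs. (6), (9) and (16), these numbers depend on the multipole expansion, whose corrections are not controlled for charmonium.

Lattice QCD can remove this dependence. In a box of size $L$, the energy of a $J/\psi$ at rest and a pion is shifted at first order by $-{\rm Re}\,F(\nu)/2\nu L^3$. By Eq. (3), two pion momenta fix $c_2$ at leading chiral order. Shifts as small as 0.1 MeV have been resolved for a static quark pair at $L=2.5$ fm [24]. That accuracy corresponds to about $2\ {\rm GeV}^{-3}$ in $\Sigma$.

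We turn to the dependence on the $D$-meson masses. At fixed $\Sigma$ and $T=150$ MeV, removing the $D\bar D^*$ threshold altogether raises the upper bound by less than a factor 1.5. A rate far above the vacuum bound is therefore possible only if the elastic amplitude changes in proportion. For example, a rate of 20 MeV at $T=165$ MeV requires $\Sigma>37\ {\rm GeV}^{-3}$. By Eq. (16) it also requires ${\cal E}_3$ to exceed $({\cal E}_0^2+\omega^2)^{1/2}$ by about 0.6 MeV or more. The mass-shift scenario of Refs. [2,6] thus has a consequence for Euclidean correlators which does not depend on the formfactor.

Our results constrain integrals of the cross section and do not determine its shape. They do not cover $\rho$ impact or exothermic pion impact, where the cut extends into the unphysical region and its discontinuity need not be positive. The rate formulas are of first order in the pion density, and a comparison of Eq. (16) with lattice data near $T_c$ will also have to account for heavier hadrons.

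## APPENDIX: ESTIMATE OF THE KERNEL

Substituting $x=\sinh u$ in Eq. (15) gives

$$
I=\int_{-\infty}^\infty dx\,\frac{\sinh^2\eta\;\ell\big(\nu\sqrt{1+x^2}+kx\big)}{(1+x^2)(\cosh^2\eta+x^2)}
\ge\tanh^2\!\eta\int_{-\infty}^\infty dx\;e^{-2x^2}\,\ell\big(\nu\sqrt{1+x^2}+kx\big). \tag{A1}
$$

The function $\ell(\epsilon)=T\sum_{r\ge1}e^{-r\epsilon/T}/r$ is a positive sum of exponentials, so its logarithm is convex. Therefore

$$
\ell(\epsilon)\ge\ell(\nu)\,e^{-\beta(\epsilon-\nu)},\qquad \beta=n(\nu)/\ell(\nu).
$$

In Eq. (A1) we have $\epsilon-\nu\le kx+\nu x^2/2$, and the remaining integral is Gaussian. With $b=\beta k$ and $A=4+\beta\nu$,

$$
\frac{2\pi k\,n(\nu)}{I(\nu)}\le\coth^2\!\eta\;f(b,A),\qquad f(b,A)=\sqrt{2\pi A}\;b\,e^{-b^2/2A}. \tag{A2}
$$

From $\ell(\nu)\ge Te^{-\nu/T}$ it follows that $\beta m\le\zeta/(1-e^{-\zeta})$, where $\zeta=m/T$. This expression increases with $\zeta$ and is below 2 for $\zeta\le3/2$. Consequently $A\le4+\sqrt{b^2+4}$. Note also that $f$ increases with $A$.

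For $b\le3$ we have $A\le4+\sqrt{13}$. Maximizing over $b$ at fixed $A$ gives

$$
f\le(4+\sqrt{13})\sqrt{2\pi/e}<11.6 .
$$

For $b\ge3$ we have $A\le b+4.61$. The function

$$
\ln f(b,\,b+4.61)=\tfrac12\ln2\pi+\ln b+\tfrac12\ln(b+4.61)-\frac{b^2}{2(b+4.61)}
$$

is concave. At $b=3.6$ one finds $f<11.75$, and the slope of $\ln f$ lies between $-0.004$ and $0$. The tangent at this point gives $f<11.75\,e^{0.0024}<11.8$ for all $b\ge3$.

Thus $f<12$ in both cases, which proves Eq. (16).
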